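\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\title{On Strongly Element-Connected Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kir\'aly--Lau~(2008) proved a rooted analogue of the Nash-Williams orientation theorem for element-connectivity, where paths between terminals may share neither edges nor non-terminal vertices.
They asked whether every $2k$-element-connected graph has a strongly $k$-element-connected orientation.
We show that the answer is yes for every $k$; the bound $2k$ is best possible.
More generally, we give a polynomial-time algorithm that orients an arbitrary graph so that half of the element-connectivity (rounded down) between a given root and each terminal is retained in both directions.
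\end{abstract}

\section{Introduction}
The orientation theorem of Nash-Williams~\cite{NW1960} determines how much edge-connectivity is needed to turn a graph into a highly connected directed graph.
Graphs in this paper are finite and loopless, and may have parallel edges.
An \emph{orientation} is obtained by giving a direction to each edge, and it is \emph{$k$-arc-connected} if it has $k$ arc-disjoint directed paths from each vertex to each other vertex.
\begin{Thm}[Nash-Williams~\cite{NW1960}]
\label{ThmNW}
A graph has a $k$-arc-connected orientation if and only if it is $2k$-edge-connected.
\end{Thm}
Much less is known when vertices can fail as well as edges.
Jackson and Thomassen conjectured that every $2k$-connected graph has a $k$-connected orientation~\cite{Thomassen1989}, and Thomassen~\cite{Thomassen2015} proved this for $k=2$.
For general $k$, Garamv\"olgyi--Jord\'an--Kir\'aly--Vill\'anyi~\cite{GJKV2025} showed that connectivity $320k^2$ suffices, and Bai--Bang-Jensen--Yan~\cite{BBY2026} lowered the bound to $(8+o(1))k^2$.

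Our subject is element-connectivity, the standard notion lying between edge- and vertex-connectivity.
Let $G=(V,E)$ be a graph with a set $T\subseteq V$ of at least two \emph{terminals}.
The edges and the non-terminals are called \emph{elements}.
For disjoint nonempty sets $A,B\subseteq T$, let $\kappa_G(A,B)$ be the maximum number of paths from $A$ to $B$ no two of which share an element; we omit the braces around singletons.
For an orientation $D$ of $G$, we define $\kappa_D(A,B)$ in the same way with directed paths.
We call $G$ \emph{$k$-element-connected} if $\kappa_G(u,v)\geq k$ for all distinct $u,v\in T$, and we call $D$ \emph{strongly $k$-element-connected} if $\kappa_D(u,v)\geq k$ for all distinct $u,v\in T$.
Kir\'aly--Lau~\cite{KL2008} obtained the following one-directional result.
\begin{Thm}[Kir\'aly--Lau~\cite{KL2008}]
\label{ThmKL}
Let $G$ be a $2k$-element-connected graph with terminal set $T$, and let $r\in T$.
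Then $G$ has an orientation $D$ such that $\kappa_D(r,v)\geq k$ for every $v\in T\setminus\{r\}$.
\end{Thm}
They asked whether the paths can be provided in both directions at once, which would give a common generalization of Theorems~\ref{ThmNW} and~\ref{ThmKL}.

\medskip
\noindent\textbf{The Strongly Element-Connected Orientation Problem}.
Does every $2k$-element-connected graph have a strongly $k$-element-connected orientation?
(Figure~\ref{FigExample} shows an instance with $k=1$.)

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>={Latex[width=2mm,length=2mm]},
term/.style={fill=black!30, draw, circle, thick, minimum size=0.35cm},
non/.style={fill=white, draw, circle, thick, minimum size=0.35cm}]
\node[term] (x1) at (0,1.1) {};
\node[term] (x2) at (3,1.1) {};
\node[term] (x3) at (1.5,1.1) {};
\node[non] (xa) at (1.5,2.2) {};
\node[non] (xb) at (1.5,0) {};
\foreach \p/\q in {x1/xa, x2/xa, x3/xa, x1/xb, x2/xb, x3/xb}
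\draw[thick] (\p) -- (\q);
\node at (1.5,-0.7) {(a)};
\node[term] (y1) at (5.5,1.1) {};
\node[term] (y2) at (8.5,1.1) {};
\node[term] (y3) at (7,1.1) {};
\node[non] (ya) at (7,2.2) {};
\node[non] (yb) at (7,0) {};
\foreach \p/\q in {y1/ya, ya/y2, y2/yb, yb/y1, ya/y3, y3/yb}
\draw[thick,->] (\p) -- (\q);
\node at (7,-0.7) {(b)};
\end{tikzpicture}
\caption{(a) A $2$-element-connected graph whose terminals are shaded.
(b) A strongly $1$-element-connected orientation.}
\label{FigExample}
\end{figure}

\medskip
Cheriyan--Zou~\cite{CZ2012} proved analogues of Theorem~\ref{ThmNW} for incidence graphs of projective planes and for generalized Halin graphs.
Both they and Levit--Chandran--Cheriyan~\cite{LCC2018} describe the extension to element-connectivity as a long-standing goal.
We know of no earlier solution even with $2k$ replaced by a larger function of $k$.
The theorems of~\cite{BBY2026,GJKV2025} require the whole graph to be highly connected, whereas here a terminal may be a cut vertex and a non-terminal may have small degree.

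We answer the question affirmatively (Theorem~\ref{ThmMain}).
The answer follows from a stronger result that needs no connectivity assumption (Theorem~\ref{ThmRoot}): for every graph $G$ and every terminal $r$, one can compute in polynomial time an orientation $D$ with
\[
\min\{\kappa_D(r,v),\kappa_D(v,r)\}\geq \left\lfloor \frac{\kappa_G(r,v)}{2}\right\rfloor \qquad (v\in T\setminus\{r\}).
\]
Our orientations are also \emph{smooth}, meaning that the in-degree and the out-degree of each vertex differ by at most one.
As an application, we extend the sufficiency part of Theorem~\ref{ThmNW} to hypergraphs (Corollary~\ref{CorHypergraph}).

\section{Element-connectivity and covering bi-set functions}
By Menger's theorem, $\kappa_G(A,B)$ equals the minimum size of a set of elements meeting every path from $A$ to $B$, and the same is true for directed graphs.
It is convenient to express this with bi-sets.

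A \emph{bi-set} is a pair $\sX=(\sX_O,\sX_I)$ with $\sX_I\subseteq\sX_O\subseteq V$, and its \emph{wall} is $\sX_O\setminus\sX_I$.
Let $\mathcal{B}(G)$ consist of the bi-sets whose walls contain no terminal.
This family is closed under the operations
\begin{align*}
\sX\sqcap\sY&:=(\sX_O\cap\sY_O,\ \sX_I\cap\sY_I),\\
\sX\sqcup\sY&:=(\sX_O\cup\sY_O,\ \sX_I\cup\sY_I),\\
\overline{\sX}&:=(V\setminus\sX_I,\ V\setminus\sX_O).
\end{align*}
An edge \emph{crosses} $\sX$ if it joins $\sX_I$ and $V\setminus\sX_O$.
Let $c_G(\sX)$ be the size of the wall of $\sX$ plus the number of edges crossing $\sX$.
Then $c_G(\overline{\sX})=c_G(\sX)$, and Menger's theorem reads
\begin{equation}
\kappa_G(A,B)=\min\{c_G(\sX)\mid \sX\in\mathcal{B}(G),\ A\subseteq\sX_I,\ B\cap\sX_O=\emptyset\}. \label{EqMenger}
\end{equation}
We will use the well-known submodular inequality
\begin{equation}
c_G(\sX)+c_G(\sY)\geq c_G(\sX\sqcap\sY)+c_G(\sX\sqcup\sY). \label{EqSubmodular}
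\end{equation}
To verify it, encode $\sX$ by the vector $x$ that is $1$ on $\sX_I$, $0$ on the wall and $-1$ elsewhere.
Then $\sqcap$ and $\sqcup$ become the coordinatewise minimum and maximum.
The contribution of a vertex $v$ to $c_G$ depends only on $x(v)$, so it is modular.
The contribution of an edge $uv$ is $\max\{0,|x(u)-x(v)|-1\}$, which is a convex function of $x(u)-x(v)$ and hence submodular.

An orientation is strongly $k$-element-connected exactly when at least $k-|\sX_O\setminus\sX_I|$ arcs go from $V\setminus\sX_O$ to $\sX_I$ for every $\sX\in\mathcal{B}(G)$ with $\emptyset\neq\sX_I\cap T\neq T$.
We are therefore looking for an orientation that covers a bi-set function.
Frank's theory of orientations covering supermodular set functions~\cite{Frank1980} is not expected to extend to bi-sets in general, since Durand de Gevigney~\cite{DdG2020} showed that testing for a $k$-connected orientation is NP-hard for $k\geq 3$.

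Matsuoka--Tanigawa~\cite{MT2019} found a way around this obstacle for the bi-set function that arises in packing reachability mixed arborescences.
They form one auxiliary graph for each class of vertices reachable from the same roots, and in it they give every arc entering the class a \emph{private copy} of its tail.
The copies turn the bi-set condition into a condition on sets, while orientations of the auxiliary graphs can still be read as an orientation of the input graph.

Our construction also uses private copies.
We form one auxiliary graph for each initial segment of an ordering of $T$, and in it every edge at a terminal of the segment has a private copy of that terminal.
The auxiliary graphs will be forests, and the bi-set condition becomes a count of their components.
Unlike those of~\cite{MT2019}, our auxiliary graphs share edges and cannot be oriented independently.
The main point of the proof is that they can be chosen nested, and that nested forests have a common orientation in which a directed path can only get stuck at a leaf.

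\section{Algorithm and Orientation Theorems}
Section~\ref{SubsecSet} replaces the bi-set condition by a condition on sets of terminals.
Section~\ref{SubsecForests} constructs the nested forests, and Section~\ref{SubsecOrient} orients them.
The theorems announced in the introduction are derived in Section~\ref{SubsecTheorems}.

Fix a graph $G=(V,E)$ and an arbitrary ordering $t_1,\ldots,t_n$ of its terminals, and put
\[
T_m:=\{t_1,\ldots,t_m\}\quad(1\leq m\leq n),\qquad d_m:=\kappa_G(t_m,T_{m-1})\quad(2\leq m\leq n).
\]
Our aim is a smooth orientation $D$ such that
\begin{equation}
\min\{\kappa_D(t_m,T_{m-1}),\kappa_D(T_{m-1},t_m)\}\geq\left\lfloor\frac{d_m}{2}\right\rfloor\qquad(m=2,\ldots,n). \label{EqGoal}
\end{equation}
Until the end of Section~\ref{SubsecOrient} we assume that no edge of $G$ joins two terminals.
This is no loss of generality.
Subdividing each such edge by a new non-terminal does not change the numbers $d_m$.
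In a smooth orientation each new vertex has one entering and one leaving arc, so suppressing these vertices gives a smooth orientation of the original graph with the same values of $\kappa_D$.

\subsection{Reduction to a problem of covering a set function}
\label{SubsecSet}
For $2\leq m\leq n$, define $p_m\colon 2^{T_m}\to\mathbb{Z}$ as follows.
Let $p_m(\emptyset)=p_m(T_m)=0$.
For any other $X\subseteq T_m$, let $p_m(X):=d_j$, where $j$ is the least index such that $X$ contains exactly one of $t_1$ and $t_j$.
Equivalently, $j$ is the unique index such that one of $X$ and $T_m\setminus X$ contains $t_j$ and the other contains $T_{j-1}$.
Note that $p_m(X)=p_m(T_m\setminus X)$.
\begin{Lem}
\label{LemSkew}
For all $X,Y\subseteq T_m$, at least one of the following holds:
\begin{align}
p_m(X)+p_m(Y)&=p_m(X\cap Y)+p_m(X\cup Y), \label{EqCapCup}\\
p_m(X)+p_m(Y)&=p_m(X\setminus Y)+p_m(Y\setminus X). \label{EqDiff}
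\end{align}
\end{Lem}
\begin{proof}
By the symmetry of $p_m$, replacing $X$ or $Y$ by its complement exchanges~\eqref{EqCapCup} and~\eqref{EqDiff}.
We may thus assume $t_1\notin X\cup Y$.
Then the value of $p_m$ on a nonempty subset of $X\cup Y$ is $d_j$, where $t_j$ is the first terminal of the subset.

If $X$ or $Y$ is empty, then~\eqref{EqCapCup} holds.
Otherwise let $t_a$ and $t_b$ be the first terminals of $X$ and $Y$, respectively, where we may assume $a\leq b$.
If $t_b\in X$, then $t_b$ is first in $X\cap Y$ and $t_a$ is first in $X\cup Y$, which gives~\eqref{EqCapCup}.
If $t_b\notin X$, then $a<b$ and so $t_a\notin Y$.
Hence $t_a$ is first in $X\setminus Y$ and $t_b$ is first in $Y\setminus X$, which gives~\eqref{EqDiff}.
\end{proof}

A graph $H$ with terminal set $T_m$ is called \emph{feasible} if $\kappa_H(t_j,T_{j-1})\geq d_j$ for $j=2,\ldots,m$.
In particular, $G$ is feasible.
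For $\sX\in\mathcal{B}(H)$, write $p(\sX):=p_m(\sX_I\cap T_m)$.
By~\eqref{EqMenger}, $H$ is feasible if and only if
\begin{equation}
c_H(\sX)\geq p(\sX) \label{EqFeasible}
\end{equation}
for every $\sX\in\mathcal{B}(H)$.

The next lemma is a variant of the reduction lemma of Hind--Oellermann~\cite{HO1996} and Chekuri--Korula~\cite{CK2014}.
Their versions preserve connectivities between pairs of terminals, so we include a proof of the form we need.
When an edge between non-terminals is contracted, the new vertex is a non-terminal and loops are discarded.
\begin{Lem}
\label{LemReduction}
Let $H$ be a feasible graph with terminal set $T_m$, and let $e=uv$ be an edge between two non-terminals.
Then $H-e$ or $H/e$ is feasible.
\end{Lem}
\begin{proof}
Suppose that neither is feasible.
Then some $\sX\in\mathcal{B}(H)$ satisfies
\begin{equation}
c_{H-e}(\sX)<p(\sX). \label{EqDelete}
\end{equation}
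Since $H$ is feasible, $e$ crosses $\sX$, say $u\in\sX_I$ and $v\notin\sX_O$.

Next take a bi-set of $H/e$ that violates~\eqref{EqFeasible}, and let $\sY\in\mathcal{B}(H)$ be obtained by putting both $u$ and $v$ in the position of the contracted vertex.
The crossing edges and the value of $p$ do not change.
The wall grows by one if it contained the contracted vertex, and is unchanged otherwise.
As $H$ is feasible, the former case occurs.
Thus $u$ and $v$ lie in the wall of $\sY$, and
\begin{equation}
c_{H-e}(\sY)=c_H(\sY)\leq p(\sY). \label{EqContract}
\end{equation}
These properties also hold for $\overline{\sY}$.
By Lemma~\ref{LemSkew}, after replacing $\sY$ by $\overline{\sY}$ if necessary, we have
\begin{equation}
p(\sX)+p(\sY)=p(\sX\sqcap\sY)+p(\sX\sqcup\sY). \label{EqModular}
\end{equation}
The wall of $\sX\sqcap\sY$ contains $u$, and the wall of $\sX\sqcup\sY$ contains $v$.
Hence $e$ crosses neither of these bi-sets, and
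\begin{align*}
p(\sX)+p(\sY)
&>c_{H-e}(\sX)+c_{H-e}(\sY)&&(\text{by~\eqref{EqDelete} and~\eqref{EqContract}})\\
&\geq c_{H-e}(\sX\sqcap\sY)+c_{H-e}(\sX\sqcup\sY)&&(\text{by~\eqref{EqSubmodular}})\\
&=c_H(\sX\sqcap\sY)+c_H(\sX\sqcup\sY)\\
&\geq p(\sX\sqcap\sY)+p(\sX\sqcup\sY)&&(\text{by~\eqref{EqFeasible}}).
\end{align*}
This contradicts~\eqref{EqModular}.
\end{proof}

\begin{Cor}
\label{CorPartition}
Let $H$ be a feasible graph with terminal set $T_m$ in which no edge joins two terminals.
Then one can find in polynomial time a partition $\mathcal{W}$ of the non-terminals with the following properties.
Each member of $\mathcal{W}$ induces a connected subgraph of $H$, and for every $X\subseteq T_m$, at least $p_m(X)$ members of $\mathcal{W}$ have neighbors in both $X$ and $T_m\setminus X$.
\end{Cor}
\begin{proof}
While there is an edge between two non-terminals, delete it if this preserves feasibility, and contract it otherwise.
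Each test takes $m-1$ maximum flow computations.
By Lemma~\ref{LemReduction} the final graph $H'$ is feasible, and each of its edges joins a terminal and a non-terminal.
Each non-terminal of $H'$ arises by contracting a connected set of non-terminals of $H$, and we let $\mathcal{W}$ consist of these sets.

For $X\subseteq T_m$, define $\sX\in\mathcal{B}(H')$ as follows.
Its wall consists of the non-terminals with neighbors in both $X$ and $T_m\setminus X$, and $\sX_I$ consists of $X$ and the non-terminals with no neighbor in $T_m\setminus X$.
No edge of $H'$ crosses $\sX$, so the wall has at least $p_m(X)$ vertices by~\eqref{EqFeasible}.
The corresponding members of $\mathcal{W}$ are as required.
\end{proof}

\subsection{Reduction to a problem of orienting nested forests}
\label{SubsecForests}
We consider forests $F$ with $E(F)\subseteq E$ in which each vertex is a \emph{copy} of a vertex of $G$, in such a way that the ends of an edge in $F$ are copies of its two ends in $G$.
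For $2\leq m\leq n$, such a forest is called an \emph{$m$-forest} if it satisfies the following conditions.
\begin{description}
\item[(F1)] Each vertex of $V\setminus T$ has at most one copy.
\item[(F2)] Each copy of a vertex of $T_m$ has degree one.
\item[(F3)] For every $X\subseteq T_m$, at least $p_m(X)$ components contain both a copy of a vertex of $X$ and a copy of a vertex of $T_m\setminus X$.
\end{description}
The copies in (F2) are the private copies mentioned in Section~2.
All other vertices of an $m$-forest are called \emph{inner vertices}.
Thus an inner vertex is a copy of a non-terminal or of one of $t_{m+1},\ldots,t_n$, and the latter vertices may have many copies.
An $m$-forest is \emph{reduced} if it also satisfies the next two conditions.
\begin{description}
\item[(F4)] No component contains two copies of the same vertex of $T_m$.
\item[(F5)] Each inner vertex has degree at least two.
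\end{description}
\begin{Lem}
\label{LemPrune}
Every $m$-forest contains a reduced $m$-forest as a subgraph.
\end{Lem}
\begin{proof}
In each component $C$, select one copy of every vertex of $T_m$ that has a copy in $C$.
If fewer than two copies are selected, then $C$ is never counted in (F3), and we delete it.
Otherwise we replace $C$ by its smallest subtree containing the selected copies.
By (F2), the leaves of this subtree are exactly the selected copies, and it contains no other copy of a vertex of $T_m$.
This gives (F4) and (F5), and preserves (F1)--(F3).
\end{proof}

We say that an $(m-1)$-forest is \emph{derived} from an $m$-forest $F$ if it can be obtained by partitioning the copies of $t_m$ in $F$ into classes, identifying each class into a single copy of $t_m$, and then taking a subgraph.

If each component is viewed as a hyperedge on the terminals, this step is a form of the hypergraph splitting-off of B\'erczi--Chandrasekaran--Kir\'aly--Kulkarni~\cite{BCKK2024}.
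Chandrasekaran--Chekuri--Kulkarni~\cite{CCK2025} showed that such a splitting-off can be obtained from the reduction lemma, and the next proof takes the same route.
We keep track of the trees themselves because their edges have to be oriented.
\begin{Lem}
\label{LemNested}
One can find in polynomial time forests $F_n,F_{n-1},\ldots,F_2$ such that each $F_m$ is a reduced $m$-forest and $F_{m-1}$ is derived from $F_m$ for $m=3,\ldots,n$.
\end{Lem}
\begin{proof}
Apply Corollary~\ref{CorPartition} to $G$, and take a spanning tree of $G[W]$ for each $W\in\mathcal{W}$.
For each edge $e=wt$ with $t\in T$, create a new copy of $t$ and join it to $w$ by $e$.
The result is an $n$-forest whose components correspond to the members of $\mathcal{W}$.
Lemma~\ref{LemPrune} gives $F_n$.

Suppose that $F_m$ has been constructed, where $m\geq3$.
Define a graph $H$ with terminal set $T_{m-1}$ and with one non-terminal $w_C$ for each component $C$ of $F_m$.
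Join $w_C$ to every vertex of $T_{m-1}$ that has a copy in $C$.
Put
\[
K:=\{w_C\mid C\text{ contains a copy of }t_m\},
\]
and join every two vertices of $K$ by an edge.

We show that $H$ is feasible.
Take $\sX\in\mathcal{B}(H)$ and let $X:=\sX_I\cap T_{m-1}$.
We may assume $\emptyset\neq X\neq T_{m-1}$, since otherwise $p_{m-1}(X)=0$.
Let $Z$ consist of the wall of $\sX$ and one non-terminal end of each edge crossing $\sX$.
Then $|Z|\leq c_H(\sX)$, and no edge of $H-Z$ has exactly one end in $\sX_I$.
In particular, the clique $K\setminus Z$ is contained in $\sX_I$ or is disjoint from it.
Put $X':=X\cup\{t_m\}$ if $K\setminus Z\subseteq\sX_I$, and $X':=X$ otherwise.

Let $C$ be a component with $w_C\notin Z$.
The vertices of $T_m$ that have a copy in $C$ all lie in $X'$ if $w_C\in\sX_I$, and all lie outside $X'$ otherwise.
Therefore every component counted by (F3) for $X'$ has $w_C\in Z$, and
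\[
c_H(\sX)\geq|Z|\geq p_m(X')=p_{m-1}(X),
\]
where the equality holds because $\emptyset\neq X\neq T_{m-1}$.
Thus $H$ is feasible.

Now apply Corollary~\ref{CorPartition} to $H$, and let $\mathcal{W}$ be the resulting partition.
If $W\in\mathcal{W}$ has at least two vertices, then $W\subseteq K$, since $H[W]$ is connected.
In this case each component $C$ with $w_C\in W$ contains exactly one copy of $t_m$ by (F4), and we identify these copies.
Disjoint trees glued at a single vertex form a tree.
Doing this for all such $W$ therefore yields a forest whose components correspond to the members of $\mathcal{W}$.
Conditions (F1) and (F2) for $m-1$ are inherited from $F_m$, and (F3) for $m-1$ is the conclusion of Corollary~\ref{CorPartition}.
Lemma~\ref{LemPrune} now gives $F_{m-1}$.

Each $F_m$ has at most $|E|$ components, so each graph $H$ has $O(|E|^2)$ edges.
Hence the construction takes polynomial time.
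\end{proof}

\subsection{A common orientation of the forests}
\label{SubsecOrient}
Let $F_n,\ldots,F_2$ be as in Lemma~\ref{LemNested}, and let $L_m$ be the set of edges of $F_m$ incident with copies of $t_m$.
Since $E(F_m)\subseteq E$, an orientation of $G$ induces an orientation $\vec{F}_m$ of each $F_m$.
\begin{Lem}
\label{LemCommon}
One can find in polynomial time a smooth orientation of $G$ such that the following hold for $m=2,\ldots,n$.
\begin{itemize}
\item[(i)] Each inner vertex of $\vec{F}_m$ has both an entering arc and a leaving arc in $\vec{F}_m$.
\item[(ii)] At least $\lfloor|L_m|/2\rfloor$ edges of $L_m$ enter $t_m$, and at least $\lfloor|L_m|/2\rfloor$ leave $t_m$.
\end{itemize}
\end{Lem}
\begin{proof}
An inner vertex of $F_m$ is not a copy of $t_m$, so it takes part in no identification when $F_{m-1}$ is derived.
It either disappears or remains an inner vertex of $F_{m-1}$ with a subset of its edges.
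In the latter case we regard it as the same vertex.
For each vertex $x$ that is inner in some forest, take the least $m$ for which $x$ is an inner vertex of $F_m$.
By (F5) we can choose a pair $\pi(x)$ of edges incident with $x$ in this forest.
Since the set of edges at $x$ only shrinks as $m$ decreases,
\begin{equation}
\text{both edges of $\pi(x)$ are incident with $x$ in every $F_m$ in which $x$ is inner.} \label{EqPersist}
\end{equation}

For $v\in V$, let $\Pi_v$ consist of the pairs $\pi(x)$ for which $x$ is a copy of $v$.
These are pairs of edges incident with $v$ in $G$, and we claim that they are disjoint.
If $v$ is a non-terminal, its only possible copy is the one in $F_n$, so $|\Pi_v|\leq1$.
If $v\in\{t_1,t_2\}$, then $\Pi_v=\emptyset$.
If $v=t_m$ with $m\geq3$, then all copies of $v$ that are ever inner already occur as distinct vertices of $F_{m-1}$.
Their sets of incident edges in $F_{m-1}$ are disjoint subsets of $L_m$.
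By~\eqref{EqPersist}, the pairs in $\Pi_{t_m}$ are then disjoint subsets of $L_m$, which proves the claim.

We enlarge the families $\Pi_v$ in two rounds, keeping the pairs within each family disjoint.
First, for $m=2,\ldots,n$, add pairs of edges of $L_m$ to $\Pi_{t_m}$ until at most one edge of $L_m$ is unpaired at $t_m$.
Then, for each $v\in V$, add pairs of edges incident with $v$ to $\Pi_v$ until at most one such edge is unpaired at $v$.

Split each vertex $v$ of $G$ into one vertex for each pair in $\Pi_v$ and one vertex for the unpaired edge, if there is one.
The resulting graph has maximum degree at most two, so its components are paths and cycles.
Orient each of them as a directed path or a directed cycle.
In the corresponding orientation of $G$, each pair in $\Pi_v$ consists of one arc entering $v$ and one arc leaving $v$.
Now (i) follows from~\eqref{EqPersist}, (ii) follows from the first round, and smoothness follows from the second.
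\end{proof}

\begin{Lem}
\label{LemPaths}
Every orientation $D$ of $G$ with properties (i) and (ii) of Lemma~\ref{LemCommon} satisfies~\eqref{EqGoal}.
\end{Lem}
\begin{proof}
Fix $m$.
Condition (F3) with $X=\{t_m\}$ gives $|L_m|\geq p_m(\{t_m\})=d_m$.
By (F2) and (F4), the edges of $L_m$ lie in distinct components of $F_m$.
By (ii), at least $\lfloor d_m/2\rfloor$ of them leave $t_m$.

Start with any one of these arcs and keep following leaving arcs in $\vec{F}_m$ for as long as possible.
No vertex is repeated, since $F_m$ is a forest.
By (i), the resulting path does not end at an inner vertex.
By (F4), it does not end at a copy of $t_m$.
Hence it ends at a copy of a vertex of $T_{m-1}$.

Replacing copies by their originals, we get at least $\lfloor d_m/2\rfloor$ directed walks in $D$ from $t_m$ to $T_{m-1}$.
They come from distinct components of $F_m$, so they share no edge, and by (F1) they share no non-terminal.
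Each walk contains a directed path with the same ends, and thus $\kappa_D(t_m,T_{m-1})\geq\lfloor d_m/2\rfloor$.
Properties (i) and (ii) are preserved when all arcs are reversed, so $\kappa_D(T_{m-1},t_m)\geq\lfloor d_m/2\rfloor$ as well.
\end{proof}

The whole construction can be summarized as follows.

\medskip
\noindent\textbf{Algorithm} \textsc{Element-Connected Orientation}
\begin{description}
\item[Step 1] Subdivide the edges between terminals, and compute $d_2,\ldots,d_n$.
\item[Step 2] Build the forests $F_n,\ldots,F_2$ as in Lemma~\ref{LemNested}.
\item[Step 3] For each inner vertex, pair two of its edges in the last forest in which it survives.
Extend these pairs to the families $\Pi_v$ as in Lemma~\ref{LemCommon}.
\item[Step 4] Direct the paths and cycles determined by the pairs, and suppress the vertices added in Step~1.
\end{description}
Steps~1 and~2 use $O(|T|^2|E|^2)$ maximum flow computations on graphs of polynomial size, and the remaining work is elementary.

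\subsection{Orientation theorems}
\label{SubsecTheorems}
Lemmas~\ref{LemNested}--\ref{LemPaths}, together with the remark on subdivision following~\eqref{EqGoal}, prove our most general statement.
\begin{Thm}
\label{ThmOrder}
Let $G$ be a graph with terminals $t_1,\ldots,t_n$, listed in any order, and let $T_m=\{t_1,\ldots,t_m\}$.
Then one can find in polynomial time a smooth orientation $D$ of $G$ such that
\[
\min\{\kappa_D(t_m,T_{m-1}),\kappa_D(T_{m-1},t_m)\}\geq\left\lfloor\frac{\kappa_G(t_m,T_{m-1})}{2}\right\rfloor
\]
for $m=2,\ldots,n$.
\end{Thm}
A suitable choice of the order turns this into a statement about pairs of terminals.
\begin{Thm}
\label{ThmRoot}
Let $G$ be a graph with terminal set $T$, and let $r\in T$.
Then one can find in polynomial time a smooth orientation $D$ of $G$ such that
\[
\min\{\kappa_D(r,v),\kappa_D(v,r)\}\geq\left\lfloor\frac{\kappa_G(r,v)}{2}\right\rfloor
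\]
for every $v\in T\setminus\{r\}$.
\end{Thm}
\begin{proof}
Order the terminals so that $t_1=r$ and $\kappa_G(r,t_2)\geq\cdots\geq\kappa_G(r,t_n)$, and let $D$ be given by Theorem~\ref{ThmOrder}.
Fix $m\geq2$ and put $\ell:=\lfloor\kappa_G(r,t_m)/2\rfloor$.
For $j=2,\ldots,m$ we have
\[
\kappa_G(t_j,T_{j-1})\geq\kappa_G(t_j,r)\geq2\ell.
\]
Let $Z$ be a set of fewer than $\ell$ elements.
By Theorem~\ref{ThmOrder}, for each such $j$ the directed graph $D-Z$ contains a path from $t_j$ to $T_{j-1}$ and a path from $T_{j-1}$ to $t_j$.
By induction on $j$, all of $t_1,\ldots,t_m$ lie in the same strong component of $D-Z$.
Menger's theorem now gives $\kappa_D(r,t_m)\geq\ell$ and $\kappa_D(t_m,r)\geq\ell$.
\end{proof}

We can now answer the question of Kir\'aly--Lau, allowing a different requirement at each terminal.
\begin{Thm}
\label{ThmMain}
Let $G$ be a graph with terminal set $T$, and let $q\colon T\to\mathbb{Z}_{\geq0}$ satisfy
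\[
\kappa_G(u,v)\geq2\min\{q(u),q(v)\}
\]
for all distinct $u,v\in T$.
Then one can find in polynomial time a smooth orientation $D$ of $G$ such that
\[
\kappa_D(u,v)\geq\min\{q(u),q(v)\}
\]
for all distinct $u,v\in T$.
In particular, every $2k$-element-connected graph has a strongly $k$-element-connected orientation.
\end{Thm}
\begin{proof}
Choose $r\in T$ maximizing $q$, and let $D$ be given by Theorem~\ref{ThmRoot}.
For $v\neq r$ we have $\kappa_G(r,v)\geq2q(v)$, so $\kappa_D(r,v)\geq q(v)$ and $\kappa_D(v,r)\geq q(v)$.
Hence, after the deletion of fewer than $\min\{q(u),q(v)\}$ elements, both $u$ and $v$ remain in the strong component of $r$.
The claimed bound follows from Menger's theorem.
The last assertion is the case $q\equiv k$.
\end{proof}
The bound $2k$ cannot be lowered for any $k$.
Indeed, consider $K_{n,2k-1}$ with the $n\geq2$ vertices of the first class as terminals.
This graph is $(2k-1)$-element-connected, but a terminal of degree $2k-1$ cannot have both $k$ entering and $k$ leaving arcs.

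Finally, we turn to hypergraphs, whose hyperedges are assumed to have at least two vertices.
We orient a hyperedge by partitioning it into a nonempty set of \emph{tails} and a nonempty set of \emph{heads}, and a directed path may traverse it from any tail to any head.
Orientations with a single head in each hyperedge were studied by Frank--Kir\'aly--Kir\'aly~\cite{FKK2003}.
For those, no amount of edge-connectivity guarantees strong connectivity: if there are $2k$ copies of one hyperedge with more than $2k$ vertices, then some vertex is never a head.
With several heads allowed, the bound of Theorem~\ref{ThmNW} remains valid.
\begin{Cor}
\label{CorHypergraph}
Let $S$ be a set of vertices of a hypergraph such that every two vertices of $S$ are joined by $2k$ hyperedge-disjoint paths.
Then the hypergraph has an orientation with $k$ hyperedge-disjoint directed paths from each vertex of $S$ to each other vertex of $S$.
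Moreover, the numbers of heads and tails in each hyperedge can be made to differ by at most one.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{ThmMain} to the incidence graph, taking all vertices of the hypergraph as terminals, with $q=k$ on $S$ and $q=0$ elsewhere.
Let the tails of a hyperedge be its in-neighbors, and let its heads be its out-neighbors.
By smoothness their numbers differ by at most one, so both sets are nonempty.
Element-disjoint paths in the incidence graph correspond to hyperedge-disjoint paths in the hypergraph, both before and after orienting.
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{ThmMain} gives the bound conjectured by Jackson and Thomassen when vertex failures are confined to a prescribed stable set.
Let $G$ be $2k$-connected, let $W$ be a stable set, and apply the theorem with $T=V\setminus W$ and $q\equiv k$.
By smoothness, each vertex of $W$ has at least $k$ arcs from $T$ and at least $k$ arcs to $T$.
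The orientation therefore stays strongly connected after the deletion of any set of fewer than $k$ members of $W\cup E$.
Our argument does not prove the conjecture itself, because the paths found in Lemma~\ref{LemPaths} may share terminals.

Nash-Williams~\cite{NW1960} also proved a strong form of Theorem~\ref{ThmNW}, in which half of the local edge-connectivity (rounded down) is retained between all pairs of vertices.
Theorem~\ref{ThmRoot} is its counterpart for element-connectivity, restricted to the pairs that contain a fixed terminal.
We do not know whether there is always an orientation $D$ with $\kappa_D(u,v)\geq\lfloor\kappa_G(u,v)/2\rfloor$ for all pairs of terminals simultaneously.

\end{document}
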